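\documentclass[a4paper,10pt]{amsart}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}

\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\suchthat}{\,|\,}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{remarks}[definition]{Remarks}
\newtheorem{examples}[definition]{Examples}

\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\numberwithin{equation}{section}

\begin{document}

\title[The Levi property via Dedekind cuts]{The Levi property of separable ordered Banach spaces -- a short proof via Dedekind cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
	Gl\"uck proved that a separable ordered Banach space with normal cone has the Levi property as soon as its order bounded increasing sequences have suprema. This note makes two contributions to that theorem:

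	(i) We give a proof of a few lines that uses only the definitions. The increments of a divergent increasing sequence are indexed by the rationals and summed over Dedekind cuts, which yields uncountably many uniformly separated vectors.

	(ii) By an independent argument we show that the existence of the suprema forces the cone to be normal. Hence normality can be dropped from the theorem, which answers a question of Gl\"uck.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

\subsection*{Ordered Banach spaces and the Levi property}

An \emph{ordered Banach space} is a real Banach space $X$ with a distinguished closed convex cone $X_+$ such that $X_+ \cap -X_+ = \{0\}$; one writes $x \le y$ for $y - x \in X_+$. There are two natural ways to demand that order bounded increasing sequences in $X$ have limits. If all of them have a supremum, we call $X$ \emph{monotone $\sigma$-complete}. If all of them converge in norm, $X$ has the \emph{Levi property}. The second condition implies the first because $X_+$ is closed, while the space $\ell^\infty$ shows that the converse fails.

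For separable Banach lattices the two conditions are classically equivalent. Gl\"uck \cite[Theorem~3.1]{Glueck} extended this to separable ordered Banach spaces with normal cone. Of the four theorems announced in \cite{Glueck}, this is the one singled out there as requiring new ideas. We regard it as the main theorem of that paper, and it is the subject of this note.

\subsection*{Contributions}

First, we give a short proof of Gl\"uck's theorem (Theorem~\ref{thm:separable}). The original proof forms subseries of a series of positive vectors, and its main work is to show that uncountably many of their sums are far apart. The difficulty is that cancellation can occur in the difference of two such sums. We use only subseries whose index sets are nested. Any two sums are then comparable, and the lower bound for their distance is just the definition of normality.

Second, we show that every monotone $\sigma$-complete ordered Banach space has a normal cone (Theorem~\ref{thm:normal}). This answers both parts of \cite[Open Problem~3.2]{Glueck} affirmatively and leads to a characterization of the Levi property in arbitrary ordered Banach spaces (Corollary~\ref{cor:chains}). The proof of Theorem~\ref{thm:separable} does not depend on these additional results.

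\subsection*{Notation and terminology}

We write $\bbN = \{1,2,\dots\}$. Let $X$ be an ordered Banach space. A subset of $X$ is \emph{order bounded} if it lies in a set of the form $[a,b] := \{x \in X \suchthat a \le x \le b\}$, and it is a \emph{chain} if any two of its elements are comparable. The \emph{supremum} of a set is its least upper bound. The cone $X_+$ is \emph{normal} if, for some $C > 0$,
\begin{align}
	\label{eq:normal}
	0 \le x \le y \quad \Longrightarrow \quad \norm{x} \le C \norm{y}.
\end{align}
The canonical unit vectors of $\ell^\infty$ are denoted by $e_n$.

\section{A short proof for separable spaces}
\label{sec:separable}

For Banach lattices, the textbook proof of the following theorem embeds $\ell^\infty$ by means of a disjoint sequence \cite[Theorem~II.5.14 and its corollary]{Schaefer}. For general ordered Banach spaces, the only earlier proof known to us is the one in \cite[Theorem~3.1]{Glueck}. From it we take the starting point, namely to pass to increments with norms bounded away from $0$ and to sum them by means of suprema.

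\begin{theorem}[Gl\"uck]
	\label{thm:separable}
	Let $X$ be a separable ordered Banach space whose cone is normal. If each order bounded increasing sequence in $X$ has a supremum, then each such sequence converges in norm.
\end{theorem}

\begin{proof}
	Suppose that a sequence $x_1 \le x_2 \le \dots \le u$ in $X$ does not converge. Then it is not Cauchy, so after passing to a subsequence there is an $\varepsilon > 0$ such that the increments $z_k := x_{k+1} - x_k \ge 0$ satisfy $\norm{z_k} \ge \varepsilon$ for all $k$. Enumerate $\bbQ = \{q_1, q_2, \dots\}$ and put
	\begin{align*}
		f(t) := \sup_{n \in \bbN} \; \sum_{k \le n,\; q_k < t} z_k
		\qquad \text{for } t \in \bbR.
	\end{align*}
	The supremum exists since the sums increase with $n$ and lie in $[0, u - x_1]$.

	Given real numbers $s < t$, choose $m$ with $s < q_m < t$. For all $n \ge m$ we have
	\begin{align*}
		z_m + \sum_{k \le n,\; q_k < s} z_k
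		\; \le \;
		\sum_{k \le n,\; q_k < t} z_k
		\; \le \;
		f(t).
	\end{align*}
	So $f(t) - z_m$ is an upper bound of the increasing sequence that defines $f(s)$. Hence $0 \le z_m \le f(t) - f(s)$, and \eqref{eq:normal} gives $\norm{f(t) - f(s)} \ge \varepsilon / C$. Thus $X$ contains uncountably many vectors of mutual distance at least $\varepsilon/C$, which contradicts separability.
\end{proof}

\begin{remarks}
	\label{rems:separable}
	\begin{enumerate}[label=(\alph*)]
		\item
		The proof in \cite{Glueck} passes to an equivalent monotone norm and then has four steps. Step~1 constructs the $z_k$. Step~2 defines $\sum_{k \in A} z_k$ for $A \subseteq \bbN$ and records that it is additive in $A$. Step~3, the core, finds an infinite set $M \subseteq \bbN$ such that the sums over two disjoint subsets of $M$, not both finite, are far apart; this takes a recursive construction of two sequences of sets and an exponential growth estimate. Step~4 selects representatives of the subsets of $M$ modulo finite sets.

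		The proof above keeps Step~1 and the definition from Step~2. The renorming, the additivity, all of Step~3 and the selection of representatives are replaced by the single inequality $z_m \le f(t) - f(s)$.

		\item
		The device behind $f$ is old, and we claim only its application to this theorem. Dedekind cuts are the standard way to obtain an uncountable chain of subsets of a countable set, and $f$ is a vector-valued version of the familiar increasing function that jumps at every rational. For Banach lattices, discontinuities of monotone functions of a real variable were related to order continuity of the norm by Lavri\v{c} \cite{Lavric}; see also Drewnowski \cite{Drewnowski}. We have not had access to these two papers, and the lattice case of the construction may well occur there.
	\end{enumerate}
\end{remarks}

\section{Normality of the cone is automatic}
\label{sec:normal}

The Levi property is known to imply normality \cite[Theorem~2.45]{AliprantisTourky}. Gl\"uck asked whether monotone $\sigma$-completeness already does so, and whether normality is at least redundant in Theorem~\ref{thm:separable} \cite[Open Problem~3.2]{Glueck}. Both answers are positive.

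The proof combines two standard ideas: defining an operator on $\ell^\infty$ by suprema, as in the lattice proof cited above, and the automatic continuity of positive operators \cite[Theorem~2.32]{AliprantisTourky}, which we verify directly in the case at hand. A closely related known fact is that monotone $\sigma$-complete order unit spaces are complete in the order unit norm; see \cite{Wright}.

\begin{theorem}
	\label{thm:normal}
	The cone of a monotone $\sigma$-complete ordered Banach space $X$ is normal.
\end{theorem}

\begin{proof}
	Suppose not. Since \eqref{eq:normal} fails for $C = n2^n$, rescaling gives vectors $0 \le z_n \le y_n$ with $\norm{z_n} = n$ and $\norm{y_n} \le 2^{-n}$ for all $n \in \bbN$. Let $u := \sum_{n=1}^\infty y_n$. As $X_+$ is closed, $z_1 + \dots + z_n \le u$ for all $n$. So for $0 \le a \in \ell^\infty$ we can define
	\begin{align*}
		Ta := \sup_{n \in \bbN} \sum_{k=1}^n a_k z_k \; \in \; [0, \norm{a}_\infty u].
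	\end{align*}
	The map $T$ is positively homogeneous. It is also additive. Indeed, let $(v_n)$ and $(w_n)$ be increasing sequences with suprema $v$ and $w$. Every upper bound of $(v_n + w_n)$ dominates $v_m + w_n$ for all $m,n$, hence $v + w_n$ for all $n$, and hence $v + w$. So $\sup_n (v_n + w_n) = v + w$.

	Therefore $Ta := Ta^+ - Ta^-$ extends $T$ to a linear map $\ell^\infty \to X$, and
	\begin{align*}
		-\norm{a}_\infty u \le Ta \le \norm{a}_\infty u
		\qquad \text{for all } a \in \ell^\infty.
	\end{align*}
	If $a^{(j)} \to 0$ in $\ell^\infty$ and $Ta^{(j)} \to y$ in $X$, these inequalities and the closedness of $X_+$ give $0 \le y \le 0$, so $y = 0$. By the closed graph theorem $T$ is bounded. But $\norm{Te_n} = \norm{z_n} = n$ for all $n$, a contradiction.
\end{proof}

The proof of Theorem~\ref{thm:separable} used separability only for the chain $f(\bbR)$. Weakened in this way, the separability assumption becomes necessary as well.

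\begin{corollary}
	\label{cor:chains}
	An ordered Banach space $X$ has the Levi property if and only if it is monotone $\sigma$-complete and all its order bounded chains are separable. In particular, Theorem~\ref{thm:separable} holds without the normality assumption.
\end{corollary}

\begin{proof}
	``$\Rightarrow$''
	Since $X_+$ is closed, the limit of a convergent increasing sequence is its supremum, so $X$ is monotone $\sigma$-complete. Every sequence in an order bounded chain has a monotone subsequence. This subsequence converges by the Levi property, applied to the subsequence or to its negative. So the chain is relatively compact and thus separable.

	``$\Leftarrow$''
	The cone is normal by Theorem~\ref{thm:normal}. If the Levi property failed, the set $f(\bbR) \subseteq [0, u - x_1]$ constructed in the proof of Theorem~\ref{thm:separable} would be a non-separable order bounded chain.
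\end{proof}

Neither of the two conditions in the corollary can be omitted.

\begin{examples}
	The sequence $x_n := \sum_{k < n} e_k$ is increasing, lies between $0$ and $(1,1,\dots)$, and does not converge in the sup norm.
	\begin{enumerate}[label=(\alph*)]
		\item
		Hence the monotone $\sigma$-complete space $\ell^\infty$ lacks the Levi property. Here $z_k = e_k$, and $f(t)$ is the indicator function of $\{k \in \bbN \suchthat q_k < t\}$.

		\item
		The space $c$ of convergent sequences lacks the Levi property for the same reason, although all its subsets are separable.
	\end{enumerate}
\end{examples}

\begin{remark}
	At the price of a deeper tool one obtains an analogue of the lattice embedding theorem. A theorem of Rosenthal \cite{Rosenthal} says that a bounded linear operator $T$ from $\ell^\infty$ to a Banach space with $\inf_n \norm{Te_n} > 0$ is an isomorphic embedding on $\ell^\infty(M)$ for some infinite $M \subseteq \bbN$. Let $X$ be monotone $\sigma$-complete without the Levi property. The increments $z_k$ from the proof of Theorem~\ref{thm:separable} have order bounded partial sums, so the construction in the proof of Theorem~\ref{thm:normal} gives a bounded operator $T \colon \ell^\infty \to X$ with $Te_k = z_k$. Hence $X$ contains an isomorphic copy of $\ell^\infty$. This implies Theorem~\ref{thm:separable} once more, but leaves the cancellation problem to Rosenthal's theorem, whereas the proof in Section~\ref{sec:separable} avoids that problem.
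\end{remark}

\end{document}
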